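\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newtheorem{theorem}{Theorem}

\title{The Thermal Jump Law of an Accelerated Detector in Bohmian Field Theory on a Shape Dynamics Background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the law of the jumps of a uniformly accelerated two-level detector in Bohmian field theory on a shape dynamics background. Space is a flat three-torus of any fixed size, the field is massive and the detector has finite extent. From the full unitary dynamics at coupling $\lambda$ we prove that the detector thermalizes at the Unruh temperature $a/2\pi$, with an error $O(\lambda^2)$ uniformly in time, although the torus has no boost symmetry. We also obtain the particle production rate. With mode occupation numbers as the configuration, the actual history of the detector is a thermal Markov chain, up to a total variation error $O(\lambda^2)$ per sampling time and per relaxation time. In asymptotically flat space the same law holds, up to logarithms, for the Bohmian process of particle positions, provided that this process exists. The bare Bohmian jump rate is computed as well, and it is not Planckian.
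\end{abstract}

\section{Introduction}

Shape dynamics (SD) \cite{ggk} (see ref. \cite{tutorial} for a review) describes gravity as the evolution of the conformal geometry of space, which is usually taken to be compact. It comes with a preferred notion of simultaneity. Bohmian field theory (BFT) \cite{bell,dgtz} needs such a notion: it supplements the wave function with an actual configuration, which jumps when a particle is created or annihilated.

D\"undar and Ar{\i}k \cite{da} asked whether the Unruh effect \cite{unruh} survives when the two theories are combined on a three-torus. They found a nonzero jump rate proportional to the positive part of a sine. The acceleration does not appear in their formula, and they left the production rate undetermined. Paix\~ao, Galkina and Pinto-Neto \cite{pgp} later obtained the Unruh temperature from the mean energy of Bohmian field modes. Their model is a free field in two-dimensional Minkowski space, without a detector or jumps.

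More is known outside the Bohmian setting. De Bi\`evre and Merkli \cite{dbm} proved that an accelerated detector in Minkowski space approaches its Gibbs state up to $O(\lambda^2)$. Their proof uses boost symmetry, and the standard weak coupling theorems \cite{davies,ddr,merkli} likewise assume a stationary reservoir. Acceleration along a compact direction destroys stationarity. For that case Chiou \cite{chiou} and Kajuri and Siddh \cite{ks} found, at lowest order, that a pointlike detector in a massless field has no equilibrium rate. Its instantaneous rate diverges when its own signals return. Numerical evidence for thermalization in cavities was given in ref. \cite{brenna}. None of these works determines the history of a Bohmian detector, because the Born rule fixes the distribution of the configuration only at one time.

In this paper we prove thermalization on a fixed torus for all times and find the production rate (Theorem~\ref{th:therm}). We then obtain the joint law of the Bohmian particle number and detector level at arbitrarily many times (Theorems~\ref{th:hist} and \ref{th:pos}), and the bare jump rate (Theorem~\ref{th:raw}). Three older ideas guide the argument. Each transition of the detector emits an inertial particle \cite{uw,mp}. Each inertial mode is in Doppler resonance with the detector for a limited time \cite{primer}. Statements about Bohmian histories can be reduced to the Born rule when records exist \cite{dgz}. We show that the rapidities of the emitted particles are such a record, and we estimate the probability flux uniformly in time.

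Sections~\ref{sec:sd} and \ref{sec:field} fix the background and the field. Section~\ref{sec:acc} describes the detector, and Section~\ref{sec:bft} recalls BFT. The theorems are derived in Section~\ref{sec:main}.

\section{A Short Review of the Shape Dynamics Background\label{sec:sd}}

The variables of SD are a 3-metric $g_{ab}$ and its momentum $\pi^{ab}$. A solution can be represented as a solution of general relativity in constant mean curvature gauge. The conformal factor $\Omega$ is then fixed by the Lichnerowicz-York equation, and the lapse $N$ by the preservation of the gauge. Weak matter fields evolve with their usual Hamiltonian density smeared with this lapse \cite{tim,tutorial}.

As in ref. \cite{da}, we take a flat torus $\Sigma$ with sides $L_x,L_y,L_z$, with $\pi^{ab}=0$ and no cosmological constant. The two equations become
\begin{equation}
\nabla^2\Omega=0,\qquad \nabla^2N=\text{const}.
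\end{equation}
Integration over $\Sigma$ shows that the constant vanishes. Hence $\Omega$ and $N$ are constant, and we normalize both to $1$. This defines the preferred time $t$. The Rindler lapse used in ref. \cite{da} is not a smooth periodic solution, so we put the acceleration into the motion of the detector instead.

We also allow the asymptotically flat background $\Sigma=\mathbb R^3$ with $N=1$ \cite{open}. Throughout, the field and the detector are test systems which do not act on the geometry.

\section{Quantized massive scalar field on the background\label{sec:field}}

Let the field have mass $m>0$. We write $k=(k_x,p)$ and define the rapidity $\eta$ by
\begin{equation}
\mu=\sqrt{m^2+p^2},\qquad k_x=\mu\sinh\eta,\qquad \omega=\mu\cosh\eta .
\end{equation}
Let $\int_p$ mean $(L_yL_z)^{-1}\sum_p$ on the torus and $\int d^2p/(2\pi)^2$ on $\mathbb R^3$. We use the measures
\begin{equation}
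\int d\nu=\int_p\frac1{L_x}\sum_{k_x}\frac1{2\omega},\qquad
\int d\nu_\infty=\int_p\int\frac{d\eta}{4\pi},
\end{equation}
with $\nu=\nu_\infty$ on $\mathbb R^3$. The one-particle space is $L^2(\nu)$. The free field and its Hamiltonian are
\begin{equation}
\phi=\int d\nu\,\big(b(k)e^{ik\cdot x-i\omega t}+\text{h.c.}\big),\qquad H_\phi=\int d\nu\,\omega\,b^*(k)b(k).
\end{equation}
We put $b^*(g)=\int g\,b^*d\nu$ and $\Phi(g)=b(g)+b^*(g)$, so that $[b(g),b^*(h)]=\langle g,h\rangle$. The number operator is $\hat n$.

The error of a Riemann sum is at most the mesh times the variation of the integrand. Therefore
\begin{equation}
\Big|\int h\,d\nu-\int h\,d\nu_\infty\Big|\le\frac1{L_x}\int_p\mathrm{Var}_\eta\Big(\frac h{2\omega}\Big).\label{eq:riemann}
\end{equation}
In particular, at each $p$ all unit intervals of rapidity have uniformly bounded measure. The factor $1/\omega$ shows that the modes of a fixed torus become dense in rapidity as $|\eta|$ grows.

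\section{Uniformly accelerating detectors and their response\label{sec:acc}}

We use units with $\hbar=c=1$ and proper acceleration $a=1$, and restore $a$ in the main formulas. The detector moves along $t=\sinh\tau$, $x=\cosh\tau$ (modulo $L_x$), where $\tau\ge0$ is its proper time. It has levels $\ket0,\ket1$ with gap $E>0$, and monopole moment $\theta=\ket1\bra0+\ket0\bra1$. The Hamiltonian in the preferred time is
\begin{equation}
H(t)=H_\phi+\frac{d\tau}{dt}\Big(E\ket1\bra1+\lambda\,\theta\,\Phi(e^{-i\omega t}g_\tau)\Big),\qquad 0<\lambda\le\tfrac12 .\label{eq:H}
\end{equation}

To specify $g_\tau$, let $f(\xi,x_\perp)$ be a real smooth profile of compact support, with $\int f=1$ and $|\xi|<1/2$ on the support. Let $\hat f(\kappa,p)=\int fe^{-i\kappa\xi-ip\cdot x_\perp}$, and let $\tilde f(\xi,p)$ be the transform in $x_\perp$ alone. We treat two detectors.

Detector A is the usual rigid one \cite{schlicht,dbm}. The field is smeared with $f$ over the points $(t,x)=(1+\xi)(\sinh\tau,\cosh\tau)$ of its rest frame, which gives
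\begin{equation}
g_\tau(k)=G(\eta-\tau,p),\qquad G(\eta,p)=\hat f(\mu\sinh\eta,p)\,e^{-i\mu\sinh\eta}.
\end{equation}

A rest frame is not a slice of SD, so we also consider a coupling that is local on each preferred slice. Detector B is a Lorentz contracted dipole. With $f_1=\partial_\xi f$, the field at time $t$ is smeared with $\cosh\tau\,f_1\big((x-\cosh\tau)\cosh\tau,x_\perp\big)$. This gives
\begin{equation}
g_\tau(k)=\hat f_1\Big(\frac{\mu\sinh\eta}{\cosh\tau},p\Big)e^{-i\mu\sinh(\eta-\tau)},
\end{equation}
and in this case we define $G(\eta,p)=\hat f_1(\mu e^\eta,p)e^{-i\mu\sinh\eta}$.

Below, $C$ and the constants in $O(\cdot)$ may depend on $a,m,E,f$ and $\Sigma$. They do not depend on $\lambda$ or on any time.

The function $\hat f$ decreases rapidly, and $|\hat f_1(\kappa,p)|\le C\mu^{-5}\min(|\kappa|,|\kappa|^{-1})$. Hence both detectors satisfy
\begin{equation}
|g_\tau(k)|\le C\mu^{-4}e^{-||\eta|-\tau|},\qquad |G|\le C\mu^{-4}e^{-|\eta|},\qquad|\partial_\eta G|\le C\mu^{-4}.\label{eq:loc}
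\end{equation}
Let $d(\tau,A)$ be the distance from $\tau$ to a set $A\subset[0,\infty)$. For $|\eta|\in A$ the sum $||\eta|-\tau|+||\eta|-s|$ is at least each of $|\tau-s|$, $d(\tau,A)$ and $||\eta|-\tau|$, and so at least their mean. It follows that
\begin{equation}
\int_{|\eta|\in A}|g_\tau||g_s|\,d\nu\le Ce^{-(|\tau-s|+d(\tau,A))/3}.\label{eq:overlap}
\end{equation}

The response of one mode and its late-time form are
\begin{align}
\rho_\tau(k;E)&=2\Re\;\overline{g_\tau(k)}\int_0^\tau e^{-iE(\tau-s)}g_s(k)\,ds,\label{eq:rho}\\
\rho(\eta,p;E)&=2\Re\;\overline{G(\eta,p)}\int_0^\infty e^{-iEu}G(\eta+u,p)\,du .
\end{align}
Write $z^+=\max(z,0)$. For either sign of $E$ we claim that
\begin{equation}
\int\rho_\tau\,d\nu=\int\rho\,d\nu_\infty+O(e^{-\tau/4}),\qquad
\int\rho_\tau^+\,d\nu=\int\rho^+\,d\nu_\infty+O(e^{-\tau/4}).\label{eq:conv}
\end{equation}
It suffices to take $\tau\ge1$. By (\ref{eq:loc}), within the stated error we may keep only the modes with $||\eta|-\tau|\le\tau/4$. There are three further steps.
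\begin{enumerate}
\item For negative $\eta$ the integral over $s$ is $O(e^{-|\eta|})$, so these modes may be dropped. For A this follows from the bound on $G$. For B we integrate by parts once. The phase has $s$-derivative $\mu\cosh(\eta-s)\ge me^{|\eta|+s}/2$, while the amplitude and its $s$-derivative are bounded.
\item For positive $\eta$, (\ref{eq:loc}) lets us drop $s<\tau/2$ and $u>\tau/2$. At the remaining times $\sinh\eta/\cosh s=e^{\eta-s}(1+O(e^{-\tau}))$, so $g_s=G(\eta-s,p)+O(\mu^{-4}e^{-\tau})$. Thus $\rho_\tau$ may be replaced by $\rho(\eta-\tau,p;E)$.
\item The $\eta$-derivative of the integral over $u$ equals $iE$ times that integral minus $G$. Hence $|\rho|+|\partial_\eta\rho|\le C\mu^{-8}$. Since $\omega\ge me^{3\tau/4}/2$, (\ref{eq:riemann}) replaces $\nu$ by $\nu_\infty$ at a cost $O(\tau e^{-3\tau/4})$.
\end{enumerate}
Each step bounds an $L^1$ distance or a variation. Neither grows when positive parts are taken, so both claims follow.

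The limiting response is
\begin{equation}
\Gamma(E):=\int\rho\,d\nu_\infty=\frac1{4\pi}\int_p\Big|\int G(\eta,p)e^{-iE\eta}d\eta\Big|^2 .
\end{equation}
We evaluate it by the standard shift $\eta\to\eta-i\pi/2$ (see ref. \cite{chm} for the usual response formulas). For the two detectors, $G$ equals
\[
\int\tilde f\,e^{-i\mu(1+\xi)\sinh\eta}d\xi\qquad\text{and}\qquad
\int\partial_\xi\tilde f\,e^{-\frac{i\mu}2[(1+2\xi)e^\eta-e^{-\eta}]}d\xi .
\]
In the strip $-\pi/2\le\Im\eta\le0$ both exponentials have modulus at most $1$. Integration by parts in $\xi$ gives $G=O(e^{-|\Re\eta|})$ there, so the shift is allowed. Using $\int e^{-z\cosh\eta-iE\eta}d\eta=2K_{iE}(z)$ we get
\begin{equation}
\Gamma(E)=\gamma\,e^{-\pi E},\qquad\gamma=\frac1\pi\int_p|B(E,p)|^2,\label{eq:gamma}
\end{equation}
where, for A and B respectively,
\begin{align}
B(E,p)&=\int\tilde f(\xi,p)\,K_{iE}\big(\mu(1+\xi)\big)\,d\xi,\\
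B(E,p)&=\int\partial_\xi\tilde f(\xi,p)\,(1+2\xi)^{iE/2}K_{iE}\big(\mu\sqrt{1+2\xi}\big)\,d\xi .
\end{align}
Since $f$ is real and $K_{iE}$ is real and even in $E$, we have $B(-E,p)=\overline{B(E,-p)}$. Thus $\gamma$ is even in $E$. With $a$ restored,
\begin{equation}
\Gamma(\pm E)=\gamma\,e^{\mp\pi E/a},\qquad\frac{\Gamma(E)}{\Gamma(-E)}=e^{-2\pi E/a}.\label{eq:kms}
\end{equation}

The Fourier transform of $G(\cdot,0)$ is real analytic and not identically zero. Hence $\gamma>0$ except for a discrete set of gaps, which we exclude. As a check, putting $f=\delta$ and $m=0$ in the formula for A on $\mathbb R^3$ gives the familiar $\Gamma(E)=(E/2\pi)/(e^{2\pi E/a}-1)$.

\section{A Short Review of Bohmian Field Theory\label{sec:bft}}

In the interaction picture the state obeys
\begin{equation}
i\partial_\tau\Psi_\tau=\lambda\theta_\tau\Phi(g_\tau)\Psi_\tau,\qquad
\theta_\tau=e^{iE\tau}\ket1\bra0+\text{h.c.},\qquad\Psi_0=\ket0\otimes\ket{\mathrm{vac}}.
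\end{equation}
Because $\|\Phi(g)\chi\|\le2\|g\|\,\|(\hat n+1)^{1/2}\chi\|$, the Dyson series converges on the vectors with $\|z^{\hat n}\chi\|<\infty$ for all $z$. It defines a unitary propagator $U(\tau,s)$ which preserves this domain. All our calculations take place there. Each action of the interaction flips the level and changes $\hat n$ by one. Therefore \emph{the detector is excited exactly when the particle number is odd}.

In BFT the configuration jumps from $q$ to $q'$ at the rate \cite{bell,dgtz}
\begin{equation}
\sigma(q'|q)=\frac{2\,[\Im\,\Psi(q')^\dagger\bra{q'}H_I\ket q\Psi(q)]^+}{|\Psi(q)|^2},\label{eq:bell}
\end{equation}
where $H_I$ is the interaction and $\Psi(q)\in\mathbb C^2$. We consider two choices of configuration.

\emph{Occupation numbers.} On the torus, let $q$ list the occupation numbers of the modes, with finite total $n(q)$. Let $q+k$ have one more particle in mode $k$. The free Hamiltonian is diagonal, so the motion consists of jumps only. The net flux from $q$ to $q+k$ per unit proper time is $\nu(\{k\})J_\tau(k,q)$, where
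\begin{equation}
J_\tau(k,q)=2\lambda\,\Im\big[g_\tau(k)\,(b(k)\Psi_\tau)(q)^\dagger(\theta_\tau\Psi_\tau)(q)\big].\label{eq:J}
\end{equation}
By (\ref{eq:bell}), $J^+$ is the flux of creations and $(-J)^+$ that of annihilations. For a function $F(q)$ with bounded increments, the Schr\"odinger equation gives the balance equation
\begin{equation}
\frac d{d\tau}\langle F\rangle_\tau=\int d\nu\sum_qJ_\tau(k,q)\,[F(q+k)-F(q)],\label{eq:balance}
\end{equation}
where $\langle F\rangle_\tau=\langle\Psi_\tau,F\Psi_\tau\rangle$. This identity also holds on $\mathbb R^3$, with $\sum_q$ read as an integral over momentum configurations.

Georgii and Tumulka \cite{gt} showed that Bell's process on a countable set exists for all times and is $|\Psi|^2$ distributed when the total flux is locally integrable in time. They state the theorem for a constant Hamiltonian. Their argument needs only this integrability, the balance equation, and the vanishing of the flux at zeros of $\Psi$. It shows that the process never meets a zero and that its law before a possible explosion is at most $|\Psi|^2$. The expected number of jumps is then finite, which excludes explosion. We verify the integrability in (\ref{eq:flux}) below. The expected number of jumps of any given kind is the time integral of the corresponding flux.

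\emph{Positions.} On $\mathbb R^3$, let the configuration consist of the Newton-Wigner positions $X_i$ of the particles. The position wave function of $g\in L^2(\nu)$ is the Fourier transform of $g/\sqrt{2\omega}$. Let $\psi$ be the Schr\"odinger picture state in this representation. Since $\omega$ is not a differential operator, we use the conserved current of ref. \cite{kr}, whose kernel in momentum space is $(k+k')/(\omega+\omega')$:
\begin{equation}
\frac{dX_i}{dt}=\frac{j_i}{|\psi|^2},\qquad
j_i=2\Re\int_0^\infty(e^{-r\omega_i}\psi)^\dagger(-i\nabla_i)e^{-r\omega_i}\psi\;dr.\label{eq:current}
\end{equation}
By a \emph{position process} we mean a $|\psi|^2$ distributed process which jumps with the rates (\ref{eq:bell}) and follows (\ref{eq:current}) between jumps. We do not prove its global existence. It enters only in Section~\ref{sec:pos}.

In both cases $n_\tau$ denotes the actual number of particles at time $t=\sinh\tau$.

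\section{The Bohmian field, the detector and the Unruh effect\label{sec:main}}

\subsection{The flux at all times}

Commuting $b(k)$ with the evolution gives the standard pull-through formula
\begin{equation}
b(k)U(\tau,r)=U(\tau,r)b(k)-i\lambda\int_r^\tau g_s(k)\,U(\tau,s)\theta_sU(s,r)\,ds.\label{eq:pull}
\end{equation}
Applied to $\Psi_0$ it reads
\begin{equation}
b(k)\Psi_\tau=-i\lambda\int_0^\tau g_s(k)\,\Xi_{\tau s}\,ds,\qquad\Xi_{\tau s}=U(\tau,s)\theta_s\Psi_s,\qquad\|\Xi_{\tau s}\|=1.\label{eq:bpsi}
\end{equation}
Together with (\ref{eq:overlap}) this yields, for all $r,\tau\ge0$,
\begin{gather}
\int|g_r(k)|\,\|b(k)\Psi_\tau\|\,d\nu\le C\lambda,\label{eq:ann}\\
\int_{|\eta|\ge\tau}\|b(k)\Psi_\tau\|^2d\nu\le C\lambda^2,\label{eq:fast}\\
\int_{|\eta|\in A}d\nu\sum_q|J_\tau(k,q)|\le C\lambda^2e^{-d(\tau,A)/3}.\label{eq:flux}
\end{gather}
In the last line we used the Cauchy-Schwarz inequality in $q$.

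Next we find the leading part of $J$. Let $w(k,q)$ be real with $|w|\le1$, and put $\chi_k=w(k,\cdot)\theta_\tau\Psi_\tau$. By (\ref{eq:J}) and (\ref{eq:bpsi}),
\begin{equation}
\int d\nu\sum_qwJ_\tau=2\lambda^2\,\Re\int_0^\tau ds\int d\nu\;\overline{g_\tau}\,g_s\,\langle\chi_k,\Xi_{\tau s}\rangle.\label{eq:wJ}
\end{equation}
Differentiating $U(\tau,r)\theta_s\Psi_r$ with respect to $r$ gives
\begin{equation}
\langle\chi_k,\Xi_{\tau s}-\theta_s\Psi_\tau\rangle=-i\lambda\int_s^\tau\big\langle U(r,\tau)\chi_k,\,[\theta_r,\theta_s]\,\Phi(g_r)\Psi_r\big\rangle\,dr.\label{eq:duhamel}
\end{equation}
We let the annihilation part of $\Phi(g_r)$ act to the right and the creation part to the left. On the right, $\|b(g_r)\Psi_r\|\le C\lambda$ by (\ref{eq:ann}). On the left we use
\[
(b(k')\chi_k)(q)=w(k,q+k')\,\theta_\tau(b(k')\Psi_\tau)(q).
\]
This shows that $\|b(k')\chi_k\|\le\|b(k')\Psi_\tau\|$, so $\|b(g_r)\chi_k\|\le C\lambda$. Then (\ref{eq:pull}) and (\ref{eq:overlap}) give $\|b(g_r)U(r,\tau)\chi_k\|\le C\lambda$.

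Hence (\ref{eq:duhamel}) is at most $C\lambda^2(\tau-s)$ in modulus. By (\ref{eq:overlap}), replacing $\Xi_{\tau s}$ with $\theta_s\Psi_\tau$ changes (\ref{eq:wJ}) by at most $C\lambda^4$. The product $\theta_\tau\theta_s$ equals $e^{-iE(\tau-s)}$ on $\ket0$ and $e^{iE(\tau-s)}$ on $\ket1$. Taking the supremum over $w$, we obtain the central estimate
\begin{equation}
\int d\nu\sum_q\Big|J_\tau(k,q)-\lambda^2\rho_\tau\big(k;(-1)^{n(q)}E\big)\,|\Psi_\tau(q)|^2\Big|\le C\lambda^4.\label{eq:key}
\end{equation}
Here $\Psi_\tau$ is the exact state, and $C$ is independent of $\tau$.

Write $\Gamma_n=\Gamma((-1)^nE)$ and let $0\le c\le\tau$. Suppose that $|F(q+k)-F(q)|\le1$ for all $k$, and that this increment has a common value $DF(q)$ for all $k$ with $|\eta|\ge c$. By (\ref{eq:overlap}), the modes with $|\eta|<c$ contribute $O(e^{-(\tau-c)/3})$ to $\int|\rho_\tau|d\nu$. So (\ref{eq:conv}), (\ref{eq:balance}) and (\ref{eq:key}) give
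\begin{equation}
\frac d{d\tau}\langle F\rangle_\tau=\lambda^2\langle\Gamma_{\hat n}\,DF\rangle_\tau+O\big(\lambda^4+\lambda^2e^{-(\tau-c)/4}\big).\label{eq:master}
\end{equation}

\subsection{Temperature and production rate}

Let $P(\tau)$ be the probability that the detector is excited. We apply (\ref{eq:master}) with $c=0$, first to the indicator of odd $n$ and then to $n$ itself:
\begin{align}
\frac{dP}{d\tau}&=\lambda^2[\Gamma(E)(1-P)-\Gamma(-E)P]+O(\lambda^4+\lambda^2e^{-\tau/4}),\\
\frac{d\langle\hat n\rangle_\tau}{d\tau}&=\lambda^2[\Gamma(E)(1-P)+\Gamma(-E)P]+O(\lambda^4+\lambda^2e^{-\tau/4}).
\end{align}
The first equation has the relaxation rate $R=2\lambda^2\gamma\cosh(\pi E/a)$. Its error term changes the solution by at most
\[
C\int_0^\tau e^{-R(\tau-s)}(\lambda^4+\lambda^2e^{-s/4})\,ds\le C\lambda^2 .
\]
Inserting the solution into the second equation, we have proved the following.

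\begin{theorem}\label{th:therm}
Let $\Sigma$ be a flat torus with arbitrary fixed sides, or $\mathbb R^3$. For detectors A and B, with $\gamma$ given by (\ref{eq:gamma}),
\begin{gather}
\sup_{\tau\ge0}\Big|P(\tau)-\frac{1-e^{-R\tau}}{1+e^{2\pi E/a}}\Big|\le C\lambda^2,\\
\limsup_{\tau\to\infty}\Big|\frac{d\langle\hat n\rangle_\tau}{d\tau}-\frac{\lambda^2\gamma}{\cosh(\pi E/a)}\Big|\le C\lambda^4.
\end{gather}
\end{theorem}

This statement concerns only the quantum state, so it holds for any $|\Psi|^2$ distributed choice of configuration. The temperature does not depend on the torus, and $\gamma$ does not depend on $L_x$. The detector does meet its earlier radiation again, but by then that radiation is Doppler shifted out of the range (\ref{eq:loc}) to which it couples.

The effect is caused by the acceleration. For a detector at rest, $H$ is constant and has expectation $0$. Completing the square gives $H\ge E\ket1\bra1-\lambda^2\|\omega^{-1/2}g_0\|^2$. Hence such a detector has $P\le C\lambda^2$ for all times.

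\subsection{The actual history\label{sec:hist}}

Fix times $0\le\tau_0<\dots<\tau_\ell$ with $\ell\ge1$. Let $Z_\tau$, $\tau\ge\tau_0$, be the Markov chain on the nonnegative integers which steps from $n$ to $n+1$ at the rate $\lambda^2\Gamma_n$. We start it with the Born distribution of $\hat n$ at $\tau_0$. By (\ref{eq:kms}), its parity is a two-state chain in detailed balance at the temperature $a/2\pi$.

Let $M_j(q)$ be the number of particles with $|\eta|<\tau_j$. We first find the joint Born distribution of $M_0,\dots,M_\ell$. Take a function $h$ of $\ell+1$ integers with $0\le h\le1$. For $\tau_j\le\tau\le\tau_{j+1}$ define
\[
h^j_\tau(i_0,\dots,i_j;n)=\mathbb E\big[h(i_0,\dots,i_j,Z_{\tau_{j+1}},\dots,Z_{\tau_\ell})\,\big|\,Z_\tau=n\big],
\]
and put $h^\ell=h$. These functions satisfy the backward equation
\[
\partial_\tau h^j_\tau(\,\cdot\,;n)+\lambda^2\Gamma_n\big[h^j_\tau(\,\cdot\,;n+1)-h^j_\tau(\,\cdot\,;n)\big]=0 .
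\]
Let $F^j_\tau=h^j_\tau(M_0,\dots,M_j;\hat n)$. Adding a particle with $|\eta|\ge\tau_j$ raises $\hat n$ and leaves $M_0,\dots,M_j$ unchanged. So (\ref{eq:master}) applies with $c=\tau_j$, and its main term cancels the explicit time derivative. The total change of $\langle F^j_\tau\rangle_\tau$ over the interval is therefore at most $C\lambda^2+C\lambda^4(\tau_{j+1}-\tau_j)$.

At $\tau_{j+1}$ the functions $F^j$ and $F^{j+1}$ agree unless $M_{j+1}\ne\hat n$. By (\ref{eq:fast}) this has Born probability at most $C\lambda^2$. For the same reason $\langle F^0_{\tau_0}\rangle_{\tau_0}=\mathbb E\,h(Z_{\tau_0},\dots,Z_{\tau_\ell})+O(\lambda^2)$. After $\tau_\ell$, only modes with $|\eta|<\tau_\ell$ can change $\langle h(M_0,\dots,M_\ell)\rangle_\tau$. By (\ref{eq:flux}) they change it by at most $C\lambda^2$ in total. Summing these errors, for all $\tau\ge\tau_\ell$ we have
\begin{equation}
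\big|\langle h(M_0,\dots,M_\ell)\rangle_\tau-\mathbb E\,h(Z_{\tau_0},\dots,Z_{\tau_\ell})\big|\le C\lambda^2\big[\ell+\lambda^2(\tau_\ell-\tau_0)\big].\label{eq:born}
\end{equation}

Now let $Q_\tau$ be the occupation number process on the torus. We have $n_{\tau_j}=M_j(Q_{\tau_\ell})$ unless a mode with $|\eta|\ge\tau_j$ jumps before $\tau_j$, or a mode with $|\eta|<\tau_j$ jumps after $\tau_j$. By (\ref{eq:flux}), the expected number of such jumps is at most
\begin{equation}
C\lambda^2\int_0^\infty e^{-|\tau-\tau_j|/3}\,d\tau\le C\lambda^2 .
\end{equation}
Thus the configuration $Q_{\tau_\ell}$ records all of $n_{\tau_0},\dots,n_{\tau_\ell}$, except with probability $C\ell\lambda^2$. It is Born distributed, so (\ref{eq:born}) gives our main result. We write $d_{TV}$ for the total variation distance between the laws of two random vectors.

\begin{theorem}\label{th:hist}
Consider the occupation number process on a flat torus with arbitrary fixed sides, with detector A or B. For all $\ell\ge1$ and all $0\le\tau_0<\dots<\tau_\ell$,
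\begin{equation}
d_{TV}\big((n_{\tau_j})_{j=0}^\ell,\,(Z_{\tau_j})_{j=0}^\ell\big)\le C\lambda^2\big[\ell+\lambda^2(\tau_\ell-\tau_0)\big].
\end{equation}
The same bound holds between the actual levels $n_{\tau_j}\bmod2$ of the detector and the two-state chain with upward rate $\lambda^2\gamma e^{-\pi E/a}$ and downward rate $\lambda^2\gamma e^{\pi E/a}$.
\end{theorem}

For example, sample an interval of length $\lambda^{-2}$ with a spacing $\delta$. The error is $O(\delta^{-1}+\lambda^2)$, however late the interval begins. At weak coupling the history is therefore thermal at every resolution much coarser than $1/a$.

\subsection{The bare jump rate}

The quantity studied in ref. \cite{da} is the rate (\ref{eq:bell}) itself. Since taking the positive part does not increase distances, (\ref{eq:key}) and (\ref{eq:conv}) determine its mean. The expected number of creation jumps out of the lower level, per unit proper time, is
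\begin{equation}
\lambda^2(1-P(\tau))\,\Gamma_{\rm bare}(E)+O(\lambda^4+\lambda^2e^{-\tau/4}),\qquad\Gamma_{\rm bare}(E)=\int\rho^+d\nu_\infty.\label{eq:bare}
\end{equation}
For detector A, repeated integration by parts gives
\[
\int_0^\infty e^{-iEu}G(\eta+u,p)\,du=\frac G{iE}-\frac{\partial_\eta G}{E^2}+O(E^{-3}),
\]
now with a constant independent of $E$. Thus $\rho=-E^{-2}\partial_\eta|G|^2+O(E^{-3}|G|)$. The positive and negative parts of $\partial_\eta|G|^2$ have equal integrals. On the other hand, $\Gamma(-E)$ is bounded in $E$ by (\ref{eq:loc}). We conclude as follows.

\begin{theorem}\label{th:raw}
The mean bare creation rate of the occupation number process is (\ref{eq:bare}). For detector A, as $E\to\infty$ (with $a=1$),
\begin{equation}
E^2\,\Gamma_{\rm bare}(E)\longrightarrow\frac12\int\big|\partial_\eta|G|^2\big|\,d\nu_\infty>0,\qquad\text{whereas}\qquad\Gamma(E)=O(e^{-2\pi E}).
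\end{equation}
\end{theorem}

The excess of creations is balanced by annihilations, and by Theorem~\ref{th:hist} it leaves no trace in the sampled history as $\lambda\to0$. So the thermal law cannot be obtained by equating (\ref{eq:bell}) with the golden rule rate.

A nonzero bare rate is also no sign of acceleration. For a detector at rest, $g_s=e^{i\omega s}g_0$ and (\ref{eq:rho}) becomes $2|g_0|^2\sin[(E+\omega)\tau]/(E+\omega)$. At lowest order this already gives a jump rate of the type found in ref. \cite{da}.

\subsection{Particle positions\label{sec:pos}}

Let $\Sigma=\mathbb R^3$, take detector A, and consider a position process. Rapidities are no longer part of the configuration. We show that $X_{i\perp}/t$ serves as the record instead, since a particle emitted at proper time $s$ has transverse velocity of order $e^{-s}$.

\emph{One-particle estimates.} Put $v=p/\omega$, $t=\sinh\tau$ and $u_s=e^{-i\omega t}g_s$ for $0\le s\le\tau$. On $L^2(\nu)$ we have $x_\perp=i\nabla_p-ip/2\omega^2$, with the derivative taken at fixed $k_x$, and $e^{i\omega t}x_\perp e^{-i\omega t}=x_\perp+tv$. The vector $g_s$ is a fixed Schwartz function of $p$ and $\kappa=k_x\cosh s-\omega\sinh s$, and $|\nabla_p\kappa|\le e^{|\eta-s|}$. Hence
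\begin{equation}
|g_s|+|x_\perp g_s|\le C\mu^{-4}e^{-4|\eta-s|}.\label{eq:point}
\end{equation}
Since $|v|=|p|/(\mu\cosh\eta)$, integration gives
\begin{equation}
\|vg_s\|+\|\omega^{-1}g_s\|\le Ce^{-s},\quad\|1_{|v|\le\epsilon e^{-s}}\,g_s\|\le C\epsilon,\quad\|x_\perp u_s\|\le Ce^{\tau-s}.\label{eq:norms}
\end{equation}
For $\zeta\in\mathbb R^2$, Duhamel's formula and $|\nabla_pv|\le C/\omega$ give
\begin{equation}
\|(e^{i\zeta\cdot x_\perp/t}-e^{i\zeta\cdot v})u_s\|\le\frac{|\zeta|}t\sup_{0\le r\le1}\|x_\perp e^{ir\zeta\cdot v}g_s\|\le\frac{C|\zeta|}t(1+|\zeta|e^{-s}).\label{eq:vel}
\end{equation}

Fix a smooth $\varphi:\mathbb R^2\to[0,1]$ which is $0$ for $|y|\le1$ and $1$ for $|y|\ge2$. Put $\varphi_c(y)=\varphi(e^cy)$. Writing $1-\varphi$ as a Fourier integral, we get from (\ref{eq:norms}) and (\ref{eq:vel}) that
\[
\|(1-\varphi_c(x_\perp/t))u_s\|\le Ce^{s-c}+Ce^{2c-s}/t\qquad(c\ge s).
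\]
Let $\varrho\ge1$ and $z=\varrho e^s/t$. If $\tau\ge1$ and $z\le1$, choose $e^{s-c}=z^{1/3}$. Then $\varphi_c(x_\perp/t)$ vanishes for $|x_\perp|\le\varrho$, and so
\begin{equation}
\|1_{|x_\perp|\le\varrho}\,u_s\|\le C(\varrho\,e^{s-\tau})^{1/3}.\label{eq:escape}
\end{equation}
If $\tau<1$ or $z>1$, this bound is trivial.

\emph{The record is formed.} By (\ref{eq:bpsi}), the mean number of particles in a region $\mathcal O$ and the mean rate of jumps in $\mathcal O$ are respectively at most
\begin{equation}
\lambda^2\Big(\int_0^\tau\|1_{\mathcal O}u_s\|\,ds\Big)^2\qquad\text{and}\qquad2\lambda^2\int_0^\tau ds\int_{\mathcal O}|u_\tau||u_s|\,d^3x.\label{eq:region}
\end{equation}
Splitting space at $|x_\perp|=e^{(\tau-s)/4}$ and using (\ref{eq:norms}) and (\ref{eq:escape}) gives $\int|u_\tau||u_s|\,d^3x\le Ce^{-(\tau-s)/4}$. The total mean jump rate is thus at most $C\lambda^2$.

Let $0\le c\le\lambda^{-4}$ and $\Delta=8\ln(1/\lambda)$, and define
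\[
S_c(\tau)=\sum_i\varphi_c(X_{i\perp}/t).
\]
A jump occurs during $[c,c+\Delta]$ with probability at most $C\lambda^2\Delta$. At $\tau=c+\Delta$, a term of $S_c$ differs from $1$ only if $|X_{i\perp}|\le e^\Delta$. By (\ref{eq:escape}) and (\ref{eq:region}), the mean number of such particles is at most
\[
C\lambda^2\Big(\int_0^{c+\Delta}\min(1,e^{(s-c)/3})\,ds\Big)^2\le C\lambda^2\Delta^2.
\]
So $S_c(c+\Delta)=n_c$, except with probability $C\lambda^2\Delta^2$.

\emph{The record persists.} A later jump affects $S_c$ only if it occurs at $|x_\perp|>te^{-c}$. By (\ref{eq:norms}) and (\ref{eq:region}), such jumps have mean rate at most $C\lambda^2\tau e^{c-\tau}$. Between jumps,
\[
|dS_c/dt|\le Ce^ct^{-2}\sum_i|X_{i\perp}-t\,dX_{i\perp}/dt|.
\]
We have $|\psi|^2=2\Re\int_0^\infty(e^{-r\omega_i}\psi)^\dagger\omega_ie^{-r\omega_i}\psi\,dr$. Combining this with (\ref{eq:current}),
\[
x_{i\perp}|\psi|^2-tj_{i\perp}=2\Re\int_0^\infty(e^{-r\omega_i}\psi)^\dagger(x_{i\perp}\omega_i-tp_i)e^{-r\omega_i}\psi\,dr.
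\]
Now $(x_\perp\omega-tp)e^{-i\omega t}=e^{-i\omega t}x_\perp\omega$. The Cauchy-Schwarz inequality and (\ref{eq:bpsi}) therefore give
\begin{equation}
\mathbb E\sum_i\Big|X_{i\perp}-t\frac{dX_{i\perp}}{dt}\Big|\le C\lambda^2\tau\int_0^\tau ds\int_0^\infty\|x_\perp\omega e^{-r\omega}g_s\|\,dr\le C\lambda^2\tau^2.
\end{equation}
For the last step, (\ref{eq:point}) bounds the function inside the norm by $C\omega e^{-r\omega/2}\mu^{-4}e^{-4|\eta-s|}$. On a unit cell in $(\eta,p)$ the frequency $\omega$ varies by a bounded factor, so $\int_0^\infty\sup_{\rm cell}(\omega e^{-r\omega/2})\,dr\le C$. The remaining factor is summable over the cells.

The mean total variation of $S_c$ after $c+\Delta$ is thus at most $C\lambda^2\int_{c+\Delta}^\infty\tau^2e^{c-\tau}d\tau\le C\lambda^2$. By Markov's inequality,
\begin{equation}
\mathbb P\Big(\sup_{\tau\ge c+\Delta}|S_c(\tau)-n_c|>\tfrac14\Big)\le C\lambda^2\Delta^2.\label{eq:posrecord}
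\end{equation}

\emph{The distribution of the record.} Fix $0=\tau_0<\dots<\tau_\ell\le\lambda^{-4}$. Let $S(\tau)=(S_{\tau_j}(\tau))_j$, and let $\hat S_j=\sum_i\varphi_{\tau_j}(v_i)$ be the corresponding functions of the momenta. For $\alpha\in\mathbb R^{\ell+1}$ put $e_\alpha=\exp(i\sum_j\alpha_j\varphi_{\tau_j})$, which is smooth and constant outside a compact set.

The characteristic functions of $S(\tau)$ and $\hat S$ are the expectations of $\prod_ie_\alpha(x_{i\perp}/t)$ and $\prod_ie_\alpha(v_i)$ in $\psi$. We exchange one factor at a time and use (\ref{eq:bpsi}). Their difference is at most
\[
C\lambda^2\tau\int_0^\tau\|(e_\alpha(x_\perp/t)-e_\alpha(v))u_s\|\,ds.
\]
By (\ref{eq:vel}) this tends to zero like $\tau^2/t$, for fixed $\alpha$ and $\tau_j$. Fourier inversion and dominated convergence then give $\mathbb E\,h(S(\tau))-\langle h(\hat S)\rangle_\tau\to0$ for every smooth $h$ of compact support.

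Moreover, $\hat S_j=M_j$ unless a particle lies in the set
\[
\mathcal B=\{|\eta|<\tau_j,\ |v|<2e^{-\tau_j}\}\cup\{|\eta|\ge\tau_j,\ |v|>e^{-\tau_j}\}.
\]
By (\ref{eq:point}) and (\ref{eq:norms}), $\|1_{\mathcal B}\,g_s\|\le Ce^{-|s-\tau_j|}$. By (\ref{eq:bpsi}), this event has Born probability at most $C\lambda^2$.

Finally, take a finite set of integer vectors. Choose a smooth $h$ of compact support, with $0\le h\le1$, which extends the indicator of this set and is constant on the cube of half-side $1/4$ around each integer vector. We combine (\ref{eq:posrecord}), the last two comparisons and (\ref{eq:born}), and let $\tau\to\infty$. The supremum over finite sets gives the following bound, which is trivial when $\tau_\ell>\lambda^{-4}$.

\begin{theorem}\label{th:pos}
Let $\Sigma=\mathbb R^3$ and take detector A. Every position process satisfies, for all $\ell\ge1$ and $0=\tau_0<\dots<\tau_\ell$,
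\begin{equation}
d_{TV}\big((n_{\tau_j})_{j=0}^\ell,\,(Z_{\tau_j})_{j=0}^\ell\big)\le C\lambda^2\big[\ell\,\ln^2(1/\lambda)+\lambda^2\tau_\ell\big].
\end{equation}
\end{theorem}

\section{Conclusion}

We have derived the Unruh effect in Bohmian field theory as a law for the actual history of a detector. On a torus of any fixed size, the sampled history is close to a Markov chain with rates $\lambda^2\gamma e^{\mp\pi E/a}$. The detector reaches the temperature $a/2\pi$ and stays there, and particles are produced at the rate $\lambda^2\gamma/\cosh(\pi E/a)+O(\lambda^4)$ per unit proper time. The bare jump rate is a different quantity, with a power law tail in the gap.

Neither the torus nor the jump law is boost invariant. The thermal factor comes from the relativistic dispersion relation of the field. The compactness of the direction of motion drops out because the detector couples to ever higher rapidities, where the modes are dense.

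The results concern a test field which starts in the vacuum, and a prescribed trajectory. We claim no uniformity in the pointlike or massless limits, so there is no conflict with the divergences found in refs. \cite{chiou,ks}. Theorem~\ref{th:pos} presupposes the existence of the position process. We also do not know whether it extends to a fixed torus, where the winding of the particles destroys the record used in its proof.

\end{document}
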